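\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\pr}[1]{{\mathbb P}^{#1}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\BB}{\mathcal B}

\begin{document}

\title{Star configurations and arbitrary linear systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in characteristic zero, the $\binom s2$ intersection points of $s$ general lines in the plane impose conditions of maximal rank on every linear system of plane curves. More generally, a general codimension two star configuration on $s$ hyperplanes in $\pr n$ imposes independent conditions on every space of forms of dimension at most $\binom{s+n-1}{n}-s$. This bound is sharp, and the analogous statement for star configurations of points in $\pr n$ fails for every $n\geq3$. As applications, we find the Hilbert function of any general union of planar star configurations, we prove the strong Lefschetz property for quotients by sums of their ideals, and we show that the nodes of a general member of any Severi variety of irreducible plane curves impose conditions of maximal rank on every linear system. We also determine the rank of every complete multipartite graph in Whiteley's cofactor matroids, in all dimensions.
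\end{abstract}

\maketitle

\section{Introduction}

A codimension two \emph{star configuration} in $\pr n$ is the union of the pairwise intersections of $s$ hyperplanes that meet properly. Geramita, Harbourne and Migliore \cite{GHM} described the Hilbert functions and generators of the ideals of star configurations. The resurgences, symbolic powers and ordinary powers of these ideals are now well understood too \cite{GHMN,Man,TX}. Much less is known about how a star configuration interacts with conditions that come from somewhere else. This is what one needs in order to study unions of configurations, sums of their ideals, or secant varieties of varieties of reducible forms.

We treat this problem for an arbitrary vector space $V$ of forms of one degree, in characteristic zero. Our main result (Theorem \ref{main}) is that a general codimension two star configuration $X$ on $s$ hyperplanes satisfies
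\[
\dim V-\dim(V\cap I_X)\ \geq\ \min\left\{\dim V,\ \binom{s+n-1}{n}-s\right\}.
\]
The constant cannot be increased. When $n=2$ it equals $\binom s2=\deg X$, so equality holds for every $V$. Thus a general planar star configuration imposes exactly as many conditions on any given linear system as $\binom s2$ general points do. This is so even though it depends on only $2s$ parameters and has $s-1$ points on each of its lines. The property is special to codimension two: Example \ref{higher} shows that it fails for star configurations of points in $\pr n$ whenever $n\geq3$.

There are two close precedents. Green's hyperplane restriction theorem \cite{Gr} gives the codimension one analogue, namely that a union of $s$ general hyperplanes imposes at least $\min\{\dim V,\binom{s+n}{n}-1\}$ conditions on $V$. Ciliberto and Miranda \cite{CM} proved that general curvilinear schemes impose conditions of maximal rank on every linear system. In those settings each new piece of the scheme is governed by new parameters. In a star configuration, the conditions lying on one hyperplane depend on all of the other hyperplanes. We get around this with a degeneration whose residual system does not depend on the other hyperplanes (Proposition \ref{horace}). It is a form of the differential Horace method of Alexander and Hirschowitz \cite{AH}, and its use of a monomial ideal is in the spirit of \'Evain \cite{Ev}.

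Section \ref{apps} contains the applications. A general union of planar star configurations, of any number and any sizes, has generic Hilbert function (Corollary \ref{union}), and the quotient by the sum of their ideals has the strong Lefschetz property (Theorem \ref{slp}). Special cases for two configurations are treated in \cite{PS,KS}. Theorem \ref{slp} also answers the case of conics in a question of Ahn and Shin \cite{AS}. Next, the nodes of a general irreducible plane curve of any given degree and genus impose conditions of maximal rank on every linear system (Corollary \ref{severi}). Finally, we identify the stresses of Whiteley's cofactor matrices \cite{Wh} with curves through subsets of a star configuration. We deduce that every complete multipartite graph is either independent or spanning in the generic cofactor matroid, in every dimension (Theorem \ref{cofactor}). This is the largest rank that any abstract rigidity matroid could give these graphs, so it proves Whiteley's maximality conjecture for them. We make no claim about that conjecture for arbitrary graphs.

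\section{Preliminaries}

Throughout, $k$ is an algebraically closed field of characteristic zero, $n\geq2$, and
\[
R=k[x_1,\dots,x_{n-1},y,z]
\]
is the coordinate ring of $\pr n$. A \emph{linear system} is a vector subspace $V$ of some graded piece $R_e$. All dimensions of linear systems are vector space dimensions. For a closed subscheme $X$ we write $I_X$ for its saturated ideal and $h_X$ for the Hilbert function of $R/I_X$. For $g\in\GL(R_1)$, the \emph{translate} $gX$ is the subscheme with ideal $g(I_X)$.

\begin{defn}
Let $L_1,\dots,L_s$ be linear forms such that any $n+1$ or fewer of them are linearly independent. The (codimension two) \emph{star configuration} on these $s$ hyperplanes is the scheme $X$ with
\[
I_X=\bigcap_{i<j}(L_i,L_j).
\]
It is empty when $s=1$.
\end{defn}

By \cite[Proposition 2.9]{GHM}, the ideal $I_X$ is minimally generated by $s$ forms of degree $s-1$. We put
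\[
N_s=h_X(s-1)=\binom{s+n-1}{n}-s.
\]
For $n=2$ this is $\binom s2$.

\begin{defn}
A closed subscheme $X\subseteq\pr n$ is \emph{$N$-universal} if for every linear system $V$ with $\dim V\leq N$ we have $V\cap I_{gX}=0$ for general $g\in\GL(R_1)$. A finite scheme is \emph{universal} if it is $N$-universal for $N$ equal to its degree.
\end{defn}

The condition $V\cap I_{gX}=0$ is open in $g$, so it is enough to find one such $g$ for each $V$. By passing to a subspace of $V$, we see that a general translate of an $N$-universal scheme imposes at least $\min\{\dim V,N\}$ conditions on any given $V$. In particular a universal finite scheme $Z$ has the generic Hilbert function $h_Z(e)=\min\{\dim R_e,\deg Z\}$. The converse is false.

\begin{example}
A double point in $\pr2$ has the same Hilbert function as a star configuration on three lines. It is not universal. Indeed, the three-dimensional space of conics singular at a point $p$ has a member singular at any other point $q$, namely the double line through $p$ and $q$.

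There are reduced examples as well. The nine points of the $B_3$ root system have generic Hilbert function, but they lie on a quartic with a triple point at a general point \cite{DIV,CHMN}. The quartics with a given triple point form a space of dimension $9$, so these nine points are not universal.
\end{example}

Order the variables by $x_1>\dots>x_{n-1}>y>z$. A linear system is \emph{strongly stable} if it is spanned by a set of monomials that is closed under replacing one variable in a monomial by a larger variable. In characteristic zero these are exactly the subspaces fixed by the corresponding Borel subgroup of $\GL(R_1)$ \cite[Theorem 15.23]{Ei}. For $V\subseteq R_e$ we write $V:z=\{f\in R_{e-1}: zf\in V\}$. If $V$ is strongly stable, then $R_1\cdot(V:z)\subseteq V$.

Let $\BB_N$ be the set of strongly stable linear systems of dimension at most $N$ that contain a monomial not divisible by $x_1$. If such a monomial has degree $e$, then replacing its variables by $x_1$, one at a time, produces $e+1$ distinct monomials. Hence $e<N$, and $\BB_N$ is finite. The next lemma is the usual reduction from the theory of generic initial ideals.

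\begin{lem}\label{borel}
A closed subscheme $X$ is $N$-universal if and only if for each $V\in\BB_N$ there is a $g$ with $V\cap I_{gX}=0$.
\end{lem}

\begin{proof}
Necessity is clear. For sufficiency, fix $e$ and $1\leq r\leq N$. The $r$-dimensional subspaces $V\subseteq R_e$ such that $V\cap I_{gX}\neq0$ for all $g$ form a closed $\GL(R_1)$-stable subset of the Grassmannian. If this subset is nonempty, then by Borel's fixed point theorem it contains a strongly stable $V$. Write $V=x_1^aV_0$ with $V_0\in\BB_N$. For general $g$ we have $V_0\cap I_{gX}=0$, and also $I_{gX}:x_1=I_{gX}$ because $I_X$ is saturated. Then $V\cap I_{gX}=0$, a contradiction.
\end{proof}

\begin{rem}\label{open}
Let $X_b$ be a family of schemes indexed by a variety $B$, with $I_{X_b}=I_{1,b}\cap\dots\cap I_{r,b}$. Suppose that each $I_{i,b}$ is either independent of $b$ or a complete intersection of fixed type varying algebraically with $b$. Star configurations and sets of distinct points are examples. The condition $V\cap I_{gX_b}=0$ says that the map
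\[
V\longrightarrow\bigoplus_i R_e/g(I_{i,b})_e
\]
is injective. The targets form a vector bundle, so this condition is open in $(g,b)$. Since $\BB_N$ is finite, Lemma \ref{borel} shows that $N$-universality is an open condition on $b$.
\end{rem}

We will also use Macaulay's theorem \cite{Mac}: among subspaces $U\subseteq R_e$ of a given dimension, $\dim R_1U$ is least when $U$ is spanned by the lexicographically largest monomials. We need only the following case.

\begin{lem}\label{macaulay}
Let $t\geq0$ and $U\subseteq R_e$. If $\dim U\geq\binom{t+n}{n}-t$, then $\dim R_1U\geq\binom{t+n+1}{n}-t$.
\end{lem}

\begin{proof}
We may assume that $\dim U=\binom{t+n}{n}-t$. Since $\dim R_t-\dim R_{t-1}\geq t+1$, we have $e\geq t$. Let $K=(x_1,\dots,x_{n-1},y^t)$. The lexicographic segment of $R_e$ of dimension $\dim U$ is $x_1^{e-t}K_t$. Its product with $R_1$ is $x_1^{e-t}K_{t+1}$, and $K_{t+1}$ has codimension $t$ in $R_{t+1}$.
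\end{proof}

\section{Conditions imposed by star configurations}

A star configuration on $s$ hyperplanes is the union of one on $s-1$ hyperplanes with the complete intersection defined by $(L_1\cdots L_{s-1},L_s)$. To use induction on $s$, we must impose this complete intersection on $V$ in such a way that the remaining linear system does not depend on $L_1,\dots,L_{s-1}$. We will do this by letting the last hyperplane approach the point $P=[0:\dots:0:1]$. A strongly stable system is a graded piece of the ideal of a scheme supported at $P$. On that scheme $L_1\cdots L_{s-1}$ is a unit, so we can divide by it.

For a strongly stable $V$ and an integer $m\geq1$, let $\tau_m(V)$ be the number of monomials in $V$ that are divisible by neither $z$ nor $y^m$.

\begin{prop}\label{horace}
Let $m\geq1$, and let $V\subseteq R_e$ be strongly stable with $\dim V<\binom{m+n}{n}$. There is a subspace $V'\subseteq R_{e-1}$, depending only on $V$ and $m$, with the following properties.
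\begin{enumerate}
\item $\dim V'=\dim V-\tau_m(V)$.
\item Let $I$ be a homogeneous ideal with $I:y=I$ and $V'\cap I=0$, and let $F$ be a form of degree $m$ with $F(P)\neq0$. Then
\[
V\cap I\cap(F,\,y-tz)=0
\]
for all but finitely many $t\in k$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S=k[x_1,\dots,x_{n-1},y]$, and let $\mathfrak n\subset S$ be the ideal generated by the variables. Setting $z=1$ identifies each $R_i$ with the space $S_{\leq i}$ of polynomials of degree at most $i$. Since $z$ can be replaced by any other variable in a monomial of $V$, the vector space
\[
J=V+\mathfrak n^{e+1}
\]
is a monomial ideal of $S$, and $J\cap S_{\leq e}=V$. The set of monomials of $J$ is also closed under replacing $y$ by any $x_i$.

For a monomial $x^u$ of degree $|u|$ in $x_1,\dots,x_{n-1}$, let $\lambda_u$ be the least $v\geq0$ with $x^uy^v\in J$. Put $j=e-m$. Then
\begin{equation}\label{nonempty}
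\lambda_u\geq1\qquad\text{whenever }|u|\leq j,
\end{equation}
since otherwise $V$ would contain $x^uS_{\leq m}$, which has dimension $\binom{m+n}{n}$. So we can define
\[
D=\operatorname{span}\{x^uy^{\lambda_u-1}:|u|\leq j\},\qquad V'=(J+D)\cap S_{\leq e-1}.
\]
(If $j<0$, then $D=0$.) Clearly $yD\subseteq J$. Replacing one $y$ by $x_i$ shows that $x_iD\subseteq J$ too. Hence
\begin{equation}\label{socle}
\mathfrak nD\subseteq J.
\end{equation}

To prove (1), fix $u$ with $|u|\leq e$. The number of monomials $x^uy^v$ in $V$ is $a_u=e+1-|u|-\lambda_u\geq0$. The number of them in $V'$ is $a_u$ if $|u|\leq j$, and is $\max\{a_u-1,0\}$ if $|u|>j$. Thus $\dim V-\dim V'$ counts the $u$ with $0\leq e-|u|<m$ and $x^uy^{e-|u|}\in V$. This number is $\tau_m(V)$.

We now prove (2). Every form of degree $e$ in $(F,y-tz)$ can be written as $(y-tz)f+Fh$ with $f\in R_{e-1}$ and $h\in k[x_1,\dots,x_{n-1},z]_j$. So it suffices to show that the linear map
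\[
\Theta_t:R_{e-1}\oplus k[x_1,\dots,x_{n-1},z]_j\longrightarrow R_e/V\oplus R_e/I_e,
\]
which sends $(f,h)$ to the two classes of $(y-tz)f+Fh$, is injective for all but finitely many $t$. The entries of its matrix are polynomials in $t$. We may therefore regard $t$ as an indeterminate and prove injectivity over $k(t)$.

Suppose that $(f,h)$ is a nonzero element of the kernel. After scaling, its coefficients lie in $k[t]$ and are not all divisible by $t$. Let $A=S/J$. This is an Artinian ring in which $\mathfrak n$ is nilpotent, so $F$ is a unit in $A$. Put $G=F^{-1}f\in A[t]$. The vanishing of the first component of $\Theta_t(f,h)$ gives
\[
h=(t-y)G\qquad\text{in }A[t].
\]
The monomials $x^uy^v$ with $v<\lambda_u$ form a basis of $A$. Write $G=\sum G_{u,v}x^uy^v$ in this basis, and write $h=\sum h_ux^u$, with $h_u=0$ for $|u|>j$. For every $u$ with $\lambda_u\geq1$, comparing coefficients gives
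\[
h_u=tG_{u,0},\qquad G_{u,v-1}=tG_{u,v}\quad(1\leq v<\lambda_u).
\]
If $|u|>j$, these equations force all $G_{u,v}$ to vanish. If $|u|\leq j$, they apply by \eqref{nonempty}, and they show that $t$ divides $h_u$ and every $G_{u,v}$ with $v<\lambda_u-1$.

Denote evaluation at $t=0$ by a bar. We have shown that $\bar h=0$, and therefore $\bar f\neq0$. We have also shown that $\bar G$ lies in the image of $D$ in $A$. By \eqref{socle}, multiplication by $F$ acts on this image as a scalar. Hence $\bar f\in J+D$, and so $\bar f\in V'$. On the other hand, the vanishing of the second component of $\Theta_t(f,h)$ gives $y\bar f\in I$, so $\bar f\in I$. This contradicts $V'\cap I=0$.
\end{proof}

No independence between $I$ and $F$ is required in Proposition \ref{horace}. So in the next statement the form $F$ may be built out of the scheme $Y$.

\begin{cor}\label{step}
Let $Y\subseteq\pr n$ be $N'$-universal, let $F\neq0$ be a form of degree $m\geq1$, and let $N<\binom{m+n}{n}$. Suppose that
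\[
\dim V-\tau_m(V)\leq N'\qquad\text{for all }V\in\BB_N.
\]
Then for a general linear form $L$, the scheme defined by $I_Y\cap(F,L)$ is $N$-universal.
\end{cor}

\begin{proof}
We let $L$ range over the nonzero linear forms that do not divide $F$. Fix $V\in\BB_N$ and take $V'$ from Proposition \ref{horace}. Since $\dim V'\leq N'$, a general $g$ satisfies
\[
V'\cap I_{gY}=0,\qquad I_{gY}:y=I_{gY},\qquad (gF)(P)\neq0.
\]
By Proposition \ref{horace}(2), the form $L=g^{-1}(y-tz)$ satisfies $V\cap g(I_Y\cap(F,L))=0$ for general $t$. So the set of $L$ for which some $g$ has this property is nonempty, and it is open by Remark \ref{open}. Now intersect these open sets over the finite set $\BB_N$ and apply Lemma \ref{borel}.
\end{proof}

\begin{lem}\label{count}
If $V$ is strongly stable and $m\geq1$, then
\[
\tau_m(V)\geq\binom{m+n-1}{n-1}-1\qquad\text{or}\qquad \dim V-\tau_m(V)=\dim(V:z).
\]
\end{lem}

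\begin{proof}
Suppose that $V$ contains a monomial divisible by $y^m$ and not by $z$. After replacing surplus factors $y$ by $x_1$, we get a monomial $x^uy^m\in V$. Then $x^u\mu\in V$ for every monomial $\mu$ of degree $m$ in $x_1,\dots,x_{n-1},y$. All of these except $x^uy^m$ are counted by $\tau_m(V)$, which gives the first alternative. If there is no such monomial, then $\tau_m(V)$ counts all monomials of $V$ not divisible by $z$, which gives the second.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
A general codimension two star configuration $X$ on $s$ hyperplanes in $\pr n$ is $N_s$-universal, where $N_s=\binom{s+n-1}{n}-s$, and it is not $(N_s+1)$-universal. In particular, given any linear system $V$ on $\pr2$, a general star configuration $X$ on $s$ lines satisfies
\[
\dim(V\cap I_X)=\max\left\{0,\ \dim V-\binom s2\right\}.
\]
\end{thm}

\begin{proof}
Every subspace of $R_{s-1}$ of dimension $N_s+1$ meets the $s$-dimensional space $(I_{gX})_{s-1}$ nontrivially, for every $g$. So $X$ is not $(N_s+1)$-universal.

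For the positive statement we use induction on $s$. The case $s=1$ is trivial since $N_1=0$. Let $s\geq2$, and let $Y$ be an $N_{s-1}$-universal star configuration defined by $L_1,\dots,L_{s-1}$. Put $F=L_1\cdots L_{s-1}$ and $m=s-1$. For general $L$, the ideal $I_Y\cap(F,L)$ defines a star configuration on $s$ hyperplanes. We have $N_s<\binom{m+n}{n}$. By Corollary \ref{step} and Remark \ref{open}, it remains to check that
\[
\dim V-\tau_m(V)\leq N_{s-1}\qquad\text{for all }V\in\BB_{N_s}.
\]

In the first case of Lemma \ref{count},
\[
\dim V-\tau_m(V)\leq\binom{s+n-1}{n}-s-\binom{s+n-2}{n-1}+1=N_{s-1}.
\]
In the second case we must show that $\dim(V:z)\leq N_{s-1}$. If this fails, then $\dim(V:z)\geq\binom{s+n-2}{n}-(s-2)$. Lemma \ref{macaulay} with $t=s-2$ then gives
\[
\dim V\geq\dim R_1(V:z)\geq\binom{s+n-1}{n}-(s-2)>N_s,
\]
a contradiction.

The last assertion follows because a planar star configuration consists of $N_s=\binom s2$ points, and so imposes at most that many conditions.
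\end{proof}

In the plane the same argument produces many other universal schemes.

\begin{thm}\label{plane}
Let $Z\subset\pr2$ be a universal finite scheme, and let $C$ be any plane curve of degree $m\geq1$. Put $N=\deg Z+m$, and suppose that
\[
\binom m2<N<\binom{m+2}{2}.
\]
Then $Z\cup(C\cap H)$ is universal for a general line $H$.
\end{thm}

\begin{proof}
The union has degree $N$. By Corollary \ref{step} it suffices to show that $\dim V-\tau_m(V)\leq N-m$ for $V\in\BB_N$. This is clear if $\tau_m(V)\geq m$, so assume that $\tau_m(V)\leq m-1$. Then the second case of Lemma \ref{count} holds. Let $c_i$ be the number of monomials of $V$ in which $z$ has exponent $i$, so that $c_0=\tau_m(V)\leq m-1$. Multiplying a nonzero space of binary forms by $x_1$ and $y$ gives a space of larger dimension. Hence strong stability gives $c_i>c_{i+1}$ whenever $c_{i+1}>0$. Therefore
\[
\dim V-\tau_m(V)=c_1+c_2+\cdots\leq\binom{m-1}{2}=\binom m2+1-m\leq N-m.\qedhere
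\]
\end{proof}

\begin{cor}\label{forest}
Let $H_1,\dots,H_s$ be general lines in $\pr2$, and let $T$ be a forest with vertex set $\{1,\dots,s\}$. Then
\[
X_T=\{H_i\cap H_j: i<j,\ ij\text{ is not an edge of }T\}
\]
is universal. In particular, a general star configuration on $s$ lines has universal subsets of every cardinality up to $\binom s2$.
\end{cor}

\begin{proof}
We use induction on $s$. The statement is clear for $s\leq2$, and it is Theorem \ref{main} if $T$ has no edges. Otherwise we may assume that $s\geq3$ and that the vertex $s$ is a leaf of $T$. The points of $X_T$ off $H_s$ form a universal set by induction. The points on $H_s$ are cut out by a union of $m=s-2$ of the other lines. The number of edges of $T$ is between $1$ and $s-1$, while $\binom s2-\binom{s-2}{2}=2s-3>s-1$. Hence $\binom m2<|X_T|<\binom{m+2}{2}$, and Theorem \ref{plane} applies.

For the last claim, let $1\leq N\leq\binom s2$ and choose $r$ least with $\binom r2\geq N$. Apply the first claim to $r$ of the lines and a forest with $\binom r2-N\leq r-2$ edges.
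\end{proof}

One might expect general star configurations of points to be universal in every $\pr n$. They are not.

\begin{example}\label{higher}
Let $n\geq3$ and $s=n+2$. Identify $\pr n$ with the hyperplane $w_1+\dots+w_s=0$ in $\pr{s-1}$. Any $s$ general hyperplanes of $\pr n$ are projectively equivalent to the hyperplanes $w_i=0$. The star configuration $X$ of their $n$-fold intersections consists of the $\binom{n+2}{2}$ points $e_i-e_j$.

For $c\in k^s$ write $\langle c\rangle=\sum c_iw_i$, and multiply vectors coordinatewise. For general $a,b\in k^s$, the ideal $K=(\langle a\rangle,\langle b\rangle)$ defines a general linear space of codimension two. The cubic
\[
\Phi=\langle a^2\rangle\langle b\rangle^2-2\langle ab\rangle\langle a\rangle\langle b\rangle+\langle b^2\rangle\langle a\rangle^2
\]
lies in $K^2$. It is nonzero in $K^2/K^3$, since $\langle a^2\rangle\notin K$. It vanishes at every $e_i-e_j$, because
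\[
2(a_ib_i-a_jb_j)=(a_i+a_j)(b_i-b_j)+(b_i+b_j)(a_i-a_j).
\]
But $\dim(K^2)_3=3n+1\leq\binom{n+2}{2}$. So $X$ is not universal. For example, the ten triple points of five general planes in $\pr3$ lie on a cubic surface that is singular along a general line, although such cubics form a vector space of dimension only $10$.
\end{example}

\section{Unions of star configurations and applications}\label{apps}

In this section $n=2$ and $R=k[x,y,z]$. We state the first results for arbitrary universal schemes. By Theorem \ref{main} and Corollary \ref{forest}, they apply to general star configurations and to the sets $X_T$.

\begin{cor}\label{union}
Let $Z_1,\dots,Z_r\subset\pr2$ be independent general translates of universal finite schemes, and put $N=\sum\deg Z_i$.
\begin{enumerate}
\item For any fixed linear system $V\subseteq R_e$,
\begin{align*}
\dim\big(V\cap I_{Z_1}\cap\dots\cap I_{Z_r}\big)&=\max\{0,\ \dim V-N\},\\
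\dim\Big(V+\sum_i(I_{Z_i})_e\Big)&=\min\Big\{\dim R_e,\ \dim V+\sum_i\dim(I_{Z_i})_e\Big\}.
\end{align*}
\item For any fixed closed subscheme $Y\subsetneq\pr2$ and all $e\geq0$,
\[
h_{Y\cup Z_1\cup\dots\cup Z_r}(e)=\min\left\{\binom{e+2}{2},\ h_Y(e)+N\right\}.
\]
\end{enumerate}
In particular, a general union of star configurations on $s_1,\dots,s_r$ lines has Hilbert function $\min\{\binom{e+2}{2},\sum_i\binom{s_i}{2}\}$.
\end{cor}

\begin{proof}
Both formulas in (1) are maximal rank conditions, so they are open in the translates. We may therefore add the $Z_i$ one at a time, and assume that $r=1$. The first formula is then universality. If $\dim R_e\leq N$, then $(I_{Z_1})_e=0$ and the second formula is trivial. Otherwise $(I_{Z_1})_e$ has codimension $N$, and the second formula is equivalent to the first.

For (2), apply (1) to $V=(I_Y)_e$. Only finitely many degrees need to be considered. Indeed $\dim(I_Y)_e\geq N$ for large $e$, and a finite scheme that imposes independent conditions on $(I_Y)_e$ also does so on $(I_Y)_{e+1}$.
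\end{proof}

\begin{rem}
The tangent space to the cone of products of $e$ linear forms, at a general point $L_1\cdots L_e$, is $(I_X)_e$, where $X$ is the corresponding star configuration. So Terracini's lemma and the case $V=0$ of Corollary \ref{union}(1) recover Abo's theorem \cite{Abo} that the varieties of completely decomposable ternary forms have no defective secant varieties.
\end{rem}

Recall that a graded Artinian algebra $A$ has the \emph{strong Lefschetz property} if there is a linear form $L$ such that $L^i:A_t\to A_{t+i}$ has maximal rank for all $i$ and $t$. The \emph{weak} Lefschetz property asks this only for $i=1$.

\begin{thm}\label{slp}
Let $r\geq2$, and let $Z_1,\dots,Z_r\subset\pr2$ be independent general translates of nonempty universal finite schemes. Then $A=R/(I_{Z_1}+\dots+I_{Z_r})$ has the strong Lefschetz property.
\end{thm}

\begin{proof}
By Corollary \ref{union}(1), the algebra $A$ vanishes above a degree that depends only on the numbers $\deg Z_i$. So there are finitely many pairs $(i,t)$ to consider. Fix a linear form $L\neq0$ before choosing the translates. Then the line $L=0$ misses all of the $Z_i$. We may assume that $Z_1$ has the least degree among them.

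If $\dim R_t\geq\deg Z_1$, then $L^i$ maps $(R/I_{Z_1})_t$ bijectively onto $(R/I_{Z_1})_{t+i}$. Hence it maps $A_t$ onto $A_{t+i}$. If $\dim R_t<\deg Z_1$, then all of the ideals vanish in degree $t$, so $A_t=R_t$. Apply Corollary \ref{union}(1) in degree $t+i$, with $V=0$ and with $V=L^iR_t$. It shows that the cokernel of $L^i:A_t\to A_{t+i}$ has dimension $\max\{0,\dim A_{t+i}-\dim A_t\}$, as required.
\end{proof}

\begin{rem}
Ahn and Shin \cite[Question 1.3]{AS} considered star configurations formed by the pairwise intersections of general plane curves of degree $d$. They asked whether the quotient by the sum of the ideals of two of these has the weak Lefschetz property. The case $d=1$ was known, and partial results for degrees at most $2$ are in \cite[Section 4]{PS}.

A star configuration formed by general lines and conics specializes, when each conic breaks into two lines, to a set $X_T$ with $T$ a matching. It is therefore universal, by Corollary \ref{forest} and Remark \ref{open}. So Theorem \ref{slp} gives the strong Lefschetz property for any number $r\geq 2$ of such configurations. For $d\geq3$ the configurations do not have generic Hilbert function, and our theorem does not apply.
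\end{rem}

We next consider nodal curves. For $0\leq\delta\leq\binom{d-1}{2}$, the \emph{Severi variety} parametrizes the irreducible plane curves of degree $d$ with exactly $\delta$ nodes and no other singularities. It is irreducible by a theorem of Harris \cite{Ha}. We also use Severi's theorem that nodes can be smoothed independently (see \cite{Ha}): if $Z$ is a subset of the nodes of a nodal plane curve $C$, then $C$ is a limit of nodal curves with exactly $|Z|$ nodes, these nodes tend to $Z$, and the nearby curves are irreducible if $C\setminus Z$ is connected.

The Severi variety has dimension $d(d+3)/2-\delta$. So the nodes of its general member cannot be general points once $\delta>d(d+3)/6$. They nevertheless impose conditions as though they were.

\begin{cor}\label{severi}
For all $d\geq1$ and $0\leq\delta\leq\binom{d-1}{2}$, the set of nodes of a general irreducible $\delta$-nodal plane curve of degree $d$ is universal.
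\end{cor}

\begin{proof}
Let $C$ be a union of $d$ general lines. By Corollary \ref{forest}, the star configuration on the first $d-1$ lines contains a universal set $Z$ of $\delta$ points. The last line meets every other line outside $Z$, so $C\setminus Z$ is connected. Thus $Z$ is a limit of sets of nodes of curves in the Severi variety. The result follows from Remark \ref{open} and the irreducibility of that variety.
\end{proof}

\begin{rem}
Universality has two further direct consequences.
\begin{itemize}
\item[(a)] Let $Z$ be universal of degree $N$, and fix any term order. In each degree $e$, the span of the $\min\{N,\dim R_e\}$ smallest monomials meets $I_{gZ}$ trivially for general $g$. So these are exactly the monomials of degree $e$ outside the generic initial ideal of $I_Z$. This description, known for generic points \cite{CS}, therefore holds for general planar star configurations and for the sets of nodes in Corollary \ref{severi}.

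\item[(b)] In approximation theory, planar star configurations are the natural lattices of Chung and Yao \cite{CY}, used for interpolation by polynomials of degree at most $s-2$. Let $E$ be \emph{any} space of dimension $\binom s2$ of real analytic functions on a connected open neighborhood of $0\in\mathbb R^2$. Choose a basis of $E$ whose lowest Taylor forms at $0$ are linearly independent. By Theorem \ref{main}, these forms have a nonsingular evaluation matrix on some real star configuration $X\subset\mathbb R^2$. Its determinant is the leading coefficient in $\epsilon$ of the evaluation determinant of the basis on $\epsilon X$. So interpolation from $E$ on the natural lattice $\epsilon X$ is uniquely solvable for all small $\epsilon>0$.
\end{itemize}
\end{rem}

Our last application is to the cofactor matroids, which Whiteley \cite{Wh} introduced in the study of bivariate splines. Let $d\geq1$, let $G$ be a graph on $\{1,\dots,s\}$ with $s\geq d+1$, and let $p_i=(a_i,b_i)\in k^2$. The \emph{cofactor matrix} has one block of $d$ columns for each vertex and one row for each edge. The row of the edge $ij$, with $i<j$, has $c(p_i-p_j)$ in block $i$, has $-c(p_i-p_j)$ in block $j$, and is zero elsewhere. Here
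\[
c(a,b)=(a^{d-1},a^{d-2}b,\dots,b^{d-1}).
\]
A \emph{stress} is a linear relation among the rows. We write $r_d(G)$ for the rank of the matrix when the $p_i$ are general. This is the rank function of the generic $C^{d-2}_{d-1}$-cofactor matroid. It is the same over all fields of characteristic zero.

The next proposition is a counterpart, for cofactors, of the duality between rigidity matroids and symmetric tensor matroids in \cite{BDGGZ,JT}.

\begin{prop}\label{stress}
Suppose that the $a_i$ are distinct and that no three of the $p_i$ are collinear. Let $L_i=a_ix+b_iy+z$, let $q_{ij}$ be the point $L_i=L_j=0$, and let $Z$ be the set of those $q_{ij}$ for which $ij$ is not an edge of $G$. Then the space of stresses is isomorphic to $(I_Z)_{s-d-2}$.
\end{prop}

\begin{proof}
Put $\sigma_{ij}=(b_i-b_j)/(a_i-a_j)$, and divide the row of $ij$ by $(a_i-a_j)^{d-1}$. A stress then becomes an array $\omega_{ij}=-\omega_{ji}$ that vanishes on the non-edges of $G$ and satisfies
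\begin{equation}\label{moments}
\sum_{j\neq i}\omega_{ij}\sigma_{ij}^{\nu}=0\qquad(1\leq i\leq s,\ \ 0\leq\nu<d).
\end{equation}

Work in the chart $y=1$, and use $x$ as a coordinate on the line $L_i=0$. On this line $L_j=(a_j-a_i)(x+\sigma_{ij})$, and the $\sigma_{ij}$ with $j\neq i$ are distinct. So for $f\in R_{s-2}$ we have, on this line, the partial fraction expansion
\[
\frac{f}{\prod_{l\neq i}L_l}=\sum_{j\neq i}\frac{\omega_{ij}}{x+\sigma_{ij}},\qquad
\omega_{ij}=\frac{f(q_{ij})}{(a_j-a_i)\prod_{l\neq i,j}L_l(q_{ij})}.
\]
Note that $\omega_{ij}=-\omega_{ji}$. The $q_{ij}$ form a star configuration, which lies on no curve of degree $s-2$, and $\dim R_{s-2}=\binom s2$. Hence $f\mapsto\omega$ is an isomorphism from $R_{s-2}$ onto the space of all skew arrays. The array vanishes on the non-edges exactly when $f\in I_Z$.

Expanding at $x=\infty$, we see that \eqref{moments} holds for a given $i$ exactly when the rational function above vanishes to order at least $d+1$ at infinity. Since its denominator has degree $s-1$, this means that $f\in(y^d,L_i)$. If $y^d$ divides $f$, this holds for all $i$. Conversely, suppose that it holds for all $i$, and that $f=y^cf_1$ with $c<d$ and $y\nmid f_1$. Then $f_1$ vanishes at the $s$ distinct points $L_i=y=0$ of the line $y=0$. This is impossible because $\deg f_1\leq s-2$. So the stresses correspond to the forms in $(I_Z)_{s-2}$ that are divisible by $y^d$. Since $y$ vanishes at no point of $Z$, these are the elements of $y^d(I_Z)_{s-d-2}$.
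\end{proof}

In particular we recover the known formula
\[
r_d(K_s)=\binom s2-\binom{s-d}{2}=ds-\binom{d+1}{2}.
\]

\begin{thm}\label{cofactor}
Let $d\geq1$, and let $G$ be a graph with $s\geq d+1$ vertices and edge set $E$.
\begin{enumerate}
\item Let $B$ be a set of pairwise nonadjacent vertices, each of which is adjacent to every vertex outside $B$. Let $G^+$ be obtained from $G$ by adding all edges inside $B$. Then $r_d(G)=\min\{|E|,\ r_d(G^+)\}$.
\item If $G$ is a complete multipartite graph, then
\[
r_d(G)=\min\left\{|E|,\ ds-\binom{d+1}{2}\right\}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Put $b=|B|$. By Proposition \ref{stress}, the stresses of $G^+$ are identified with a linear system $V\subseteq R_{s-d-2}$ of dimension $|E|+\binom b2-r_d(G^+)$. No non-edge of $G^+$ meets $B$, so $V$ depends only on the lines $L_i$ with $i\notin B$. The stresses of $G$ are identified with $V\cap I_X$, where $X$ is the star configuration on the $b$ general lines indexed by $B$. By Theorem \ref{main},
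\[
|E|-r_d(G)=\max\left\{0,\ \dim V-\binom b2\right\}=\max\{0,\ |E|-r_d(G^+)\}.
\]
This proves (1). For (2), apply (1) to each part of $G$ in turn, ending with $K_s$.
\end{proof}

\begin{rem}
An abstract $d$-rigidity matroid is a matroid of rank $ds-\binom{d+1}{2}$ on the edges of $K_s$ in which every $K_{d+2}$ is a circuit. Whiteley \cite[Conjecture 11.5.1]{Wh} conjectured that no such matroid gives any graph $G$ a rank greater than $r_d(G)$. Clinch, Jackson and Tanigawa \cite{CJT} proved this for $d=3$. Theorem \ref{cofactor}(2) proves it for all $d$ when $G$ is complete multipartite. It includes Whiteley's examples that $K_{d+1,\binom{d+1}{2}}$ is a basis, and that $K_{6,7}$ is a basis when $d=4$.

The formula in (2) is false for bar-and-joint rigidity, where $K_{6,7}$ is dependent in dimension $4$ by \cite{BR}. It is also false for cofactors when $d\geq2$ and all of the $p_i$ lie on a conic. In that case $K_{a,b}$ has rank $d(a+b)-d^2$ for $a,b\geq d$ \cite{CRS}.
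\end{rem}

In the plane, Theorem \ref{main} determines the number of conditions imposed on every linear system. For $n\geq3$ it does so when $\dim V\leq N_s$, and it gives only a lower bound for larger systems. Green's theorem covers systems of every dimension, with lexicographic segments as the extremal cases. This suggests the following problem.

\begin{ques}
Let $n\geq3$, let $V\subseteq R_e$, and let $V_{\rm lex}\subseteq R_e$ be the lexicographic segment of the same dimension. Does a general codimension two star configuration $X\subset\pr n$ satisfy
\[
\dim(V\cap I_X)\leq\dim(V_{\rm lex}\cap I_X)\,?
\]
\end{ques}

\end{document}
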